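\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\np}{{\mathsf p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
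\newcommand{\si}{\sigma}
\newcommand{\bR}{\bar R}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Sol}{{\rm Sol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}
\def\beq{\begin{equation}}
\def\eq{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Elliptic anisotropic spin Ruijsenaars-Macdonald operators}

\vspace{3mm}

{\Large\bf and the spectrum of the spinless model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
We construct meromorphic joint eigenfunctions of the spin Ruijsenaars-Macdonald operators built from the elliptic ${\rm GL}_M$ $R$-matrix, for any $M$ and any number of particles. We prove that their eigenvalues are exactly those of the spinless elliptic Ruijsenaars operators with the step divided by $M$. For $M=2$ the eigenfunctions form an orthogonal basis, so the XYZ spin Ruijsenaars model is unitarily equivalent to the spinless model with half the step. The elliptic nome is not assumed to be small. The proof rests on a new $R$-matrix identity, which gives a spin version of the Wronski relation of Noumi and Sano.
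\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The quantum elliptic Ruijsenaars model \cite{Ruij} is defined by the commuting operators
\beq\label{Dscal}
D_k=\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}\phi(\hbar,z_j-z_i)\prod_{i\in I}p_i\,,\qquad p_i=e^{-\eta\partial_{z_i}}\,,\qquad k=1,\dots,N\,.
\eq
Here $I\subset\{1,\dots,N\}$, $\phi$ is the Kronecker function (\ref{phi}) with modulus $\tau$, $\hbar$ is the coupling constant and $\eta$ is the step. Langmann, Noumi and Shiraishi \cite{LNS} constructed symmetric joint eigenfunctions of (\ref{Dscal}) as power series in $e^{2\pi\imath\tau}$, and proved convergence for generic coupling and small nome. These functions are labelled by the dominant vectors $\la=(\la_1\ge\dots\ge\la_N)\in\mZ^N$.

Matushko and Zotov \cite{MZ1} found a commuting matrix version of (\ref{Dscal}), acting on functions with values in $(\mC^M)^{\otimes N}$. Its first operator is
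\beq\label{D1}
\sum_{i=1}^N\ \prod_{j\ne i}\phi(\hbar,z_j-z_i)\ \bR_{i-1,i}\cdots\bR_{1,i}\ p_i\ \bR_{i,1}\cdots\bR_{i,i-1}\,,
\eq
where $\bR_{ij}$ is the normalized Baxter-Belavin $R$-matrix \cite{Baxter,Belavin}. In \cite{MZ} they proved $R$-matrix analogues of the identities behind the kernel function of \cite{Ruij2006}, with the stated aim of solving the eigenvalue problem for the spin operators. In the trigonometric case this problem is treated by Hecke algebra methods \cite{Uglov,LPS}. In the elliptic case the later papers \cite{CM,KL} deal with integrability and with the associated spin chains, and we know of no published construction of the eigenfunctions.

\paragraph{Purpose of the paper} is to construct the eigenfunctions and to find the eigenvalues. For every $M$ the eigenfunctions are again labelled by dominant vectors, and the eigenvalues satisfy
\beq\label{main}
E^{\,{\rm GL}_M}_{k,\la}(\eta,\hbar,\tau)=E^{\,\rm spinless}_{k,\la}(\eta/M,\hbar,\tau)\,,\qquad k=1,\dots,N\,.
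\eq
Thus the only effect of the spins on the eigenvalues is to divide the step by $M$. For the eight-vertex $R$-matrix ($M=2$) we also prove completeness in the Hilbert space, and (\ref{main}) becomes a unitary equivalence of two quantum integrable systems. For $M>2$ the $R$-matrix is not unitary in the Hermitian sense, and we prove completeness only among power series in the nome.

The main tool is an $R$-matrix identity (Proposition \ref{prId}) between sums of the type studied in \cite{MZ}. It relates different values of $k$. For $M=1$ it is the key identity of Noumi and Sano \cite{NS}, and we follow the scheme of their proof. The use of the Noumi-Sano operators as degenerate $Q$-operators comes from the spinless theory, see \cite{RR}. The two kinds of formal series used below are spin versions of those in \cite{LNS}. Analytic perturbation theory was applied to the elliptic Calogero-Moser model in \cite{KT}. Finally, for $N=M=2$ the problem splits into scalar equations of relativistic Heun type, and isospectralities between equations of that type were found in \cite{Ruij2015}.

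\section{Spin operators and their states}

\paragraph{Parameters.} We assume that $N\ge2$ and
\beq\label{range}
\eta,\hbar,\tau\in\imath\mR_{>0}\,,\qquad \im\hbar<\im\tau\,.
\eq
Put
\beq
t=e^{2\pi\imath\hbar},\quad q=e^{2\pi\imath\eta/M},\quad \ka=q^M,\quad \ep=e^{2\pi\imath\tau/M},\quad \np=\ep^M,\quad \xi_i=e^{-2\pi\imath z_i/M},\quad x_i=\xi_i^M .
\eq
Then $0<q<1$ and $0<\np<t<1$. We keep $q,t$ fixed and vary $\ep$. The value $\ep=0$ is the trigonometric limit. Let
\beq
\theta(x)=(x;\np)_\infty(\np/x;\np)_\infty\,,\qquad f(z)=\frac{\theta(te^{2\pi\imath z})}{\theta(e^{2\pi\imath z})}\,.
\eq
We write $e_i$ for the standard basis of $\mZ^N$, $e_I=\sum_{i\in I}e_i$, $|n|=n_1+\dots+n_N$ and $I_k=\{1,\dots,k\}$. For commuting operators $X_i$ we put $X_I=\prod_{i\in I}X_i$ and $X^\nu=\prod_iX_i^{\nu_i}$. The elementary symmetric polynomials are denoted by ${\rm e}_k$.

\paragraph{$R$-matrices and the symmetric group.} Let $\mH=(\mC^M)^{\otimes N}$. The Baxter-Belavin $R$-matrix has the form
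\beq\label{Rform}
R(z)=\sum_{\al\in\mZ_M^2}r_\al(z)\,T_\al\otimes T_\al^{-1}\,,\qquad \bR(z)=R(z)/f(z)\,,
\eq
see Appendix A. We abbreviate $R_{ij}=R_{ij}(z_i-z_j)$. It satisfies \cite{Baxter,Belavin,MZ1}
\beq\label{YB}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\,,\qquad \bR_{12}\bR_{21}={\rm Id}\,,\qquad \bR_{12}(0)=P_{12}\,.
\eq
For a permutation $w$, let $\pi_w$ permute the variables $z_i$ and the tensor factors simultaneously. By (\ref{YB}) the operators $\si_i=\bR_{i,i+1}\pi_{(i,i+1)}$ generate an action of the symmetric group. It has the form $\si_w=\bR_w\pi_w$, where $\bR_w$ is an ordered product of the $\bR_{ij}$ with $i<j$ and $w^{-1}(i)>w^{-1}(j)$.

\paragraph{Spin operators.} For $I=w(I_k)$ put $\mP_I=\si_wp_{I_k}\si_w^{-1}=\bR_w\,p_I\bR_w^{-1}$. This operator depends only on $I$. Define $\mD_0=1$ and
\beq\label{Dspin}
\mD_k=t^{\binom k2}\sum_{|I|=k}A_I\mP_I\,,\qquad A_I=\prod_{i\in I,\ j\notin I}f(z_j-z_i)\,.
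\eq
These are the operators of \cite[Section 2.2]{MZ1}, up to constant factors which depend neither on $M$ nor on $\eta$. They commute with each other by \cite[Theorems 1 and 2]{MZ1}.

\paragraph{States.} We call an $\mH$-valued function $\Psi$ a {\em state} if
\beq\label{state}
\Psi(z+e_i)=Q_i^{-1}\Psi(z)\quad\hbox{for all }i\,,\qquad \si_w\Psi=\Psi\quad\hbox{for all }w\,.
\eq
Here $Q_i$ is the clock matrix of Appendix A acting in the $i$-th factor. The second condition relates different orderings of the particles. It leaves all $M^N$ components free for a fixed ordering. For $M=1$ the states are the periodic symmetric functions.

Functions satisfying the first condition have Fourier expansions in the vectors
\beq
|n\rangle=\xi_1^{n_1}\cdots\xi_N^{n_N}\,v_{n_1}\otimes\dots\otimes v_{n_N}\,,\qquad n\in\mZ^N,\qquad p_i|n\rangle=q^{n_i}|n\rangle\,,
\eq
where $v_k$, $k\in\mZ_M$, is the standard basis of $\mC^M$. Let $\Pol$ be their linear span, graded by $|n|$.

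For $M\le2$ we denote by $\fH$ the Hilbert space of states on $\mR^N$ with the scalar product
\beq\label{scal}
\int_{[0,1]^N}\langle\Psi'(z),\Psi(z)\rangle\,\varpi(z)\,dz\,,\qquad \varpi=\prod_{i\ne j}\frac{\Gamma(tx_i/x_j)}{\Gamma(x_i/x_j)}\,.
\eq
Here $\Gamma$ is the elliptic gamma function (\ref{Gamma}), so $\varpi$ is the usual Ruijsenaars weight.

\paragraph{Formal series.} By (\ref{Four}), the Taylor coefficients in $\ep$ of $R_{ij}$ and $f(z_i-z_j)$ are Laurent polynomials in $\xi$ divided by $x_i-x_j$. Hence $\si_w$ and $\mD_k$ act on power series in $\ep$ with rational coefficients. Let $\mS$ be the space of states in $\Pol[[\ep]]$.

We also use the ring
\beq
\mO=\mC[[\,\xi_2/\xi_1,\ \dots,\ \xi_N/\xi_{N-1},\ \ep\,\xi_1/\xi_N\,]]\,,
\eq
which contains $\ep$. By (\ref{Four}) and (\ref{YB}), the functions $f(z_i-z_j)$ and $r_\al(z_i-z_j)$ belong to $\mO$ for all $i\ne j$. For $i<j$ the constant terms of $f(z_i-z_j)$ and $f(z_j-z_i)$ are $1$ and $t$, and that of $R_{ij}$ is a positive diagonal matrix. Therefore
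\beq\label{lead}
\mD_k={\rm e}_k(t^{N-1}p_1,\dots,t^0p_N)+(\hbox{terms with coefficients in the maximal ideal of }\mO)\,.
\eq
Let $\mB_\la$ be the space of series $\sum a_{j,n}\ep^j|n\rangle$ taken over those $(j,n)$ for which $\ep^j\xi^{n-\la}\in\mO$. The operators $\mD_k$ preserve it.

\section{Spectrum of the spin operators}

\subsection{Statement}

\paragraph{Theorem.} {\em For every dominant $\la\in\mZ^N$ there are functions $E_{k,\la}(q,t,\np)$, $k=1,\dots,N$, which do not depend on $M$, are real-analytic in $\np\in[0,t)$, satisfy
\beq\label{E0}
E_{k,\la}(q,t,0)={\rm e}_k(t^{N-1}q^{\la_1},\dots,t^0q^{\la_N})\,,
\eq
and have the following properties for all parameters (\ref{range}).

\begin{enumerate}
\item For every $M\ge1$ there is a nonzero state $\Psi_\la$, meromorphic on $\mC^N$ and holomorphic in the domain $|\im(z_i-z_j)|<\im(\tau-\hbar)$, such that
\beq\label{eig}
\mD_k\Psi_\la=E_{k,\la}\big(e^{2\pi\imath\eta/M},e^{2\pi\imath\hbar},e^{2\pi\imath\tau}\big)\,\Psi_\la\,,\qquad k=1,\dots,N\,.
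\eq
The line $\mC\Psi_\la$ depends analytically on $\ep\in[0,t^{1/M})$.

\item Near $\ep=0$, each $\Psi_\la$ is the sum of a convergent series from $\mS$. These series form a topological basis of $\mS$ over $\mC[[\ep]]$, and every joint eigenvector in $\mS$ is a multiple of one of them.

\item For $M=1,2$ the states $\Psi_\la$ form an orthogonal basis of $\fH$. Hence the $\mD_k$ are essentially self-adjoint on their linear span, and the operators with $M=2$ and step $\eta$ are simultaneously unitarily equivalent to the spinless operators with step $\eta/2$.
\end{enumerate}}

The proof has an algebraic and an analytic part. We first prove an $R$-matrix identity and deduce a recurrence between difference operators, whose coefficients contain $\eta$ and $M$ only through $q$. This recurrence gives a difference equation in one variable, which determines the eigenvalues as power series. The auxiliary lemmas then pass from series to functions. The case $M=1$ is treated along with the others because the proof needs it.

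\subsection{$R$-matrix identity}

Introduce additional variables $y_1,\dots,y_N$ and consider functions with values in ${\rm End}(\mH)$. The matrices $R_{ij}$ and the operators $\pi_w,\si_w$ act on them from the left and do not affect $y$. For all $i,j$, including $i=j$, define operators on ${\rm End}(\mH)$ by
\beq\label{SL}
\begin{gathered}
S_{ij}(u)K=\sum_\al r_\al(u)\,T_\al^{(i)}K\,\big(T_\al^{(j)}\big)^{-1}\,,\\
L_i=t^{-N}S_{i1}(z_i-y_1-M\hbar)\cdots S_{iN}(z_i-y_N-M\hbar)\,,
\end{gathered}
\eq
where $T^{(i)}$ acts in the $i$-th factor. Thus $S_{ij}$ is the $R$-matrix transposed in its second space. Transposing the Yang-Baxter equation gives $R_{12}L_2L_1=L_1L_2R_{12}$. Put
\beq\label{YK}
Y_i=\bR_{i-1,i}\cdots\bR_{1,i}\ p_i^{-1}L_i\ \bR_{N,i}\cdots\bR_{i+1,i}\,,\qquad \mK_i=Y_i\big|_{\eta=0}\,.
\eq
These are operators of qKZ type \cite{FR}. They satisfy
\beq\label{Yprop}
[Y_i,Y_j]=0\,,\qquad \si_wY_i\si_w^{-1}=Y_{w(i)}\,,\qquad \mP_IY_I=\mK_I\,.
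\eq
Indeed, let $\pi=\pi_{(1,2)}\cdots\pi_{(N-1,N)}$ and $\Omega=p_1^{-1}L_1\pi$. Then $\Omega\si_i=\si_{i+1}\Omega$ for $i<N-1$. Also $\Omega^2\si_{N-1}=\si_1\Omega^2$, because $L_1L_2$ commutes with $\si_1$. These are the relations of the extended affine Weyl group, and $Y_i=\si_{i-1}\cdots\si_1\Omega\,\si_{N-1}\cdots\si_i$ are its basic translations. This gives the first two relations in (\ref{Yprop}), also at $\eta=0$. In this group $Y_{I_k}=\Omega^k\si_w$ for a permutation $w$ depending only on $k$. Hence $p_{I_k}Y_{I_k}=L_1\cdots L_k\pi^k\si_w$ does not depend on $\eta$ and equals $\mK_{I_k}$. Conjugation gives the third relation for all $I$.

Let $\mU\subset{\rm End}(\mH)$ be the algebra of matrices commuting with all $T_\al^{\otimes N}$. It is preserved by $R_{ij}$, $S_{ij}$ and $\pi_w$.

\begin{prop}\label{prId}
Let $V=\exp\big(\frac{2\pi\imath}{M}\sum_j(y_j-z_j)\big)$. For every $N\ge1$ the operator
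\beq\label{ident}
\mF=\sum_{I\subset\{1,\dots,N\}}(-1)^{|I|}\,t^{\binom{|I|}2}\,\theta\big(t^{|I|}V\big)\,A_I\,\mK_I
\eq
vanishes on $\mU$.
\end{prop}

\begin{proof}
We may take the parameters generic, and we use induction on $N$. For $N=1$ we have $\mU=\mC\,{\rm Id}$. By (\ref{Seig}) and (\ref{ff}), $\mK_1$ acts on it as $\theta(V)/\theta(tV)$, which proves the claim.

Let $N\ge2$, and mark by a prime the objects for the first $N-1$ particles. Put $\iota K=K\otimes1_M$ and let $\tr_N$ be the partial trace. For $i<N$ these two maps commute with all factors of $\mK_i$ except the adjacent pair $t^{-1}S_{iN}\bR_{Ni}$. Applying to this pair the unitarity (\ref{YB}) and the crossing relation (\ref{cross}), respectively, we get
\begin{align}
\tr_N\,\mK_i&=t^{-1}f(z_i-z_N)\,\mK_i'\,\tr_N&&\hbox{at }\ y_N=z_N-M\hbar\,,\label{red1}\\
\mK_i\,\iota&=f(z_N-z_i)^{-1}\iota\,\mK_i'\,,\qquad \mK_N\,\iota=0&&\hbox{at }\ y_N=z_N\,.\label{red2}
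\end{align}
The last equality holds because $S_{NN}(-M\hbar)\,\iota=f(-\hbar)\,\iota=0$.

Next, let $\om=a+b\tau$ with $a,b\in\mZ$, let $T=Q^a\Lambda^b$, and let $\rho_\om$ be the right multiplication by $(T^{(1)})^{-1}T^{(N)}$. It preserves $\mU$, and (\ref{quasi}) gives
\beq\label{shift}
\mF(y_1+\om,y_2,\dots,y_{N-1},y_N-\om)=\rho_\om^{-1}\mF(y)\,\rho_\om\,.
\eq

Consider $\mF|_\mU$ as a function of $y_N$. Its possible poles are simple and lie at the lattice translates of the points $z_i-M\hbar$. Since $\mF$ commutes with all $\si_w$ and satisfies (\ref{shift}), it is enough to examine $y_N=z_N-M\hbar$. Only the sets $I=I'\cup\{N\}$ contribute, and $\mK_I=\mK_N\mK_{I'}$. All $r_\al$ have the same residue at zero, so the residue of $\mK_N$ has the form $Z\,\tr_N$ for some operator $Z$. At this point $tV=V'$, and
\[
A_I\prod_{i\in I'}f(z_i-z_N)=A'_{I'}\prod_{j<N}f(z_j-z_N)\,.
\]
By (\ref{red1}) the residue of $\mF$ equals $-\prod_{j<N}f(z_j-z_N)\,Z\,\mF'\,\tr_N$. It vanishes on $\mU$, since $\tr_N\,\mU\subset\mU'$.

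So $\mF|_\mU$ is entire in $y_N$. By (\ref{quasi}) it has period $M$ and is multiplied by $-V^{-1}$ under $y_N\to y_N+M\tau$. Therefore $\mF|_\mU=\theta(V)\,C$, where $C$ does not depend on $y_N$. At $y_N=z_N$, (\ref{red2}) gives $\mF\iota=\iota\mF'$, so $C$ vanishes on $\iota\,\mU'$. Taking $y_N=z_N-\om$ and using (\ref{shift}), we see that $C$ vanishes on every $\rho_\om^{-1}\iota\,\mU'$. These subspaces span $\mU$, as one sees by expanding the last tensor factor in the basis $T_\al$. Hence $C=0$.
\end{proof}

\subsection{Wronski relation}

Assume here that $\eta,\hbar,\tau$ are linearly independent over $\mathbb Q$. A difference operator $c(z)p^\nu$ with meromorphic $\mU$-valued $c$ will be said to have degree $\nu\in\mZ^N$. We treat it as a kernel supported at $y=z-\eta\nu$. That is, $p_i^{\pm1}$ and $\bR_{ij}$ act on it by composition from the left, and $L_i$ acts on $c(z)$ after the substitution $y=z-\eta\nu$. This rule is compatible with products, so the $Y_i$ still commute and $\mP_IY_I=\mK_I$.

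The operator $Y_i$ maps degree $\nu$ to degree $\nu-e_i$. Its only factor that can degenerate is $S_{ii}(\nu_i\eta-M\hbar)$. By (\ref{Seig}) this factor is always finite, and it is invertible for $\nu_i\ne0$. Hence for each $\nu\in\mZ_{\ge0}^N$ there is a unique operator $W_\nu$ of degree $\nu$ with
\beq
Y^\nu W_\nu={\rm Id}\,.
\eq
Put $W_\nu=0$ for all other $\nu$, and $W_l=\sum_{|\nu|=l}W_\nu$. For $M=1$ the $W_l$ are a version of the Noumi-Sano operators \cite{NS,RR}.

\begin{prop}\label{prW}
For all $l\ge1$,
\beq\label{Wr}
\sum_{k=0}^N(-1)^k\,\theta(t^kq^{-l})\,\mD_k\,W_{l-k}=0\,.
\eq
\end{prop}

\begin{proof}
We claim that $Y_iW_\nu=W_{\nu-e_i}$ for all $\nu$. This is clear unless $\nu\in\mZ^N_{\ge0}$ and $\nu_i=0$. Repeated use of (\ref{red2}) shows that $\mK_i\,{\rm Id}=0$ at $y=z$, so $Y_iW_0=0$. If $\nu_i=0$, then $Y^\nu$ is injective in degree $\nu-e_i$ and $Y^\nu Y_iW_\nu=Y_iW_0=0$. This proves the claim.

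It follows that $\mK_IW_\nu=\mP_IW_{\nu-e_I}$. Now apply (\ref{ident}) to $W_\nu$, where $V=q^{-|\nu|}$, and sum over $|\nu|=l$.
\end{proof}

In particular, $W_l$ is a polynomial in the $\mD_k$. The component of (\ref{Wr}) of degree $me_i$ gives
\beq\label{Wm}
W_{me_i}=\gamma_m\big(A_{\{i\}}\mP_{\{i\}}\big)^m\,,\qquad \gamma_m=\prod_{n=1}^m\frac{\theta(tq^{-n})}{\theta(q^{-n})}\,.
\eq

\subsection{Asymptotically free eigenvalues}

In this subsection $t$ is transcendental over $\mathbb Q(q)$. By (\ref{Sinv}) the coefficients of $W_\nu$ have entries in $\mO$. The relations (\ref{Wr}) and (\ref{Wm}) hold for all but countably many $\tau$, so they hold for these expansions.

Let $s_1,\dots,s_N$ be indeterminates. Allow coefficients from $\mC(s)$ in $\mB_\la$, and let the shifts act by
\beq\label{twist}
p_i|n\rangle=t^{i-N}s_i\,q^{n_i-\la_i}|n\rangle\,.
\eq
By (\ref{lead}), $\mD_1$ is triangular with respect to the degree in $\mO$. Its diagonal entry $\sum_is_iq^{n_i-\la_i}$ differs from $\sum_is_i$ for $n\ne\la$. Recursion on the degree therefore gives a unique eigenvector $\Phi\in\mB_\la$ in which the coefficient of $|\la\rangle$ is the series $1$. By uniqueness and commutativity,
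\[
\mD_k\Phi=E_k\Phi\,,\qquad E_k={\rm e}_k(s)+O(\ep)\in\mC(s)[[\ep]]\,.
\]

\begin{prop}\label{prAs}
The $E_k$ are power series in $\np=\ep^M$ whose coefficients depend only on $s,q,t$, and not on $M$ or $\la$.
\end{prop}

\begin{proof}
Fix $i$. Put $\delta=1/s_i$, $\Bbbk=\mC(s_j:j\ne i)$, and
\[
g_k(\zeta)=\prod_{j=0}^{k-1}\frac{\theta(q^j\zeta)}{\theta(tq^j\zeta)}\,,\qquad b_k(\zeta)=\frac{\theta(t^k\zeta)}{\theta(\zeta)}\,g_k(\zeta)\,.
\]
We first show that the equation
\beq\label{TQ}
\sum_{k=0}^N(-1)^kE_k\,s_i^{-k}\,b_k(\zeta)\,F(q^k\zeta)=0
\eq
has a solution $F\in\Bbbk(\zeta)((\delta))[[\ep]]$ which is nonzero modulo $\ep$. Then we show that this property, for all $i$, determines the $E_k$. (Equations of Baxter type for the spinless model are known in the physics literature, see e.g. \cite{HSZ}.)

{\em Existence.} Every monomial of $\log(t^{i-N}A_{\{i\}})\in\mO$ contains a nonzero power of $\xi_i$. Hence $t^{i-N}A_{\{i\}}=g/(p_ig)$ for some invertible $g\in\mO$, and
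\[
A_{\{i\}}\mP_{\{i\}}=G\,(t^{N-i}p_i)\,G^{-1}\,,\qquad G=g\,\bR_{i-1,i}\cdots\bR_{1,i}\,.
\]
Let $\mu\in\mZ_{\ge0}^N$ with $\mu_i=0$. The operator $W_{me_i+\mu}$ is obtained from (\ref{Wm}) by applying $|\mu|$ operators $\mK_j^{-1}\mP_{\{j\}}$ with $j\ne i$. Apart from $\gamma_m$ and $(t^{N-i}p_i)^m$, the number $m$ enters only through $G(z-m\eta e_i)^{-1}$ and the factors $S_{ji}^{-1}$. In both cases it enters through the substitution $\xi_i\to q^m\xi_i$ in elements of $\mO$. Thus
\[
W_{me_i+\mu}=\gamma_m\,C_\mu(q^{-m})\,(t^{N-i}p_i)^m\,p^\mu\,,
\]
where $C_\mu(\zeta)$ is a matrix series in the generators of $\mO$ with coefficients in $\mC[\zeta^{\pm1}]$, independent of $m$.

Consequently the coefficient of $|\la\rangle$ in $W_{me_i+\mu}\Phi$ is $\gamma_ms_i^mF_\mu(q^{-m})$, with $F_\mu\in\mC(s)[\zeta^{\pm1}][[\ep]]$. At each order in $\ep$, $F_\mu$ is a $\Bbbk[\zeta^{\pm1}]$-linear combination of a finite set of coefficients of $\Phi$, and this set does not depend on $\mu$. So the sum
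\[
F(\zeta)=\sum_\mu\delta^{|\mu|}\,g_{|\mu|}(\zeta)\,F_\mu(q^{|\mu|}\zeta)
\]
is a well-defined element of $\Bbbk(\zeta)((\delta))[[\ep]]$.

For $l\ge0$ the value $g_k(q^{-l})$ is $\gamma_{l-k}/\gamma_l$ if $k\le l$, and zero if $k>l$. Hence the eigenvalue of $W_l$ on $\Phi$ is $\gamma_ls_i^lF(q^{-l})$. In particular $F(1)=1$. Now (\ref{Wr}) gives (\ref{TQ}) at $\zeta=q^{-l}$ for all $l\ge N$. Each coefficient in $\ep$ and $\delta$ is rational in $\zeta$, so (\ref{TQ}) holds identically.

{\em Uniqueness.} Expand at $\zeta=0$, and put $\fR=\Bbbk((\zeta))((\delta))$ and $\fR_+=\Bbbk[[\zeta]]((\delta))$. Let $\mL$ be the operator in (\ref{TQ}) at $\ep=0$. There $b_k\in1+\zeta\mC[[\zeta]]$ and $\sum_k(-1)^k{\rm e}_k(s)s_i^{-k}=0$, so $\mL\fR_+\subset\zeta\fR_+$. Since $b_0=b_1=1$, modulo $\delta$ the operator $\mL$ multiplies $\zeta^n$ by $1-q^n$. Hence $\mL$ is injective on $\fR/\fR_+$ and on $\zeta\fR_+$. For $X\in\fR$ this gives two facts:
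\begin{itemize}
\item[(a)] if $\mL X\in\fR_+$, then the $\zeta^0$-term of $\mL X$ is zero;
\item[(b)] if $\mL X=0$, then $X\in\fR_+$ and $X$ is determined by its $\zeta^0$-term.
\end{itemize}
By (b) we may normalize $F$ so that its $\zeta^0$-term is $1$. Then $F_0=F|_{\ep=0}\in1+\zeta\fR_+$ is uniquely determined.

Suppose that another collection $\tilde E_k={\rm e}_k(s)+O(\ep)$ admits normalized solutions $\tilde F$ for all $i$. Assume that $\tilde E_k-E_k=\ep^nd_k+O(\ep^{n+1})$ and, for each $i$, $\tilde F-F=\ep^nX+O(\ep^{n+1})$. This is true for $n=1$. At order $\ep^n$ we obtain
\[
\mL X+\sum_{k=1}^N(-1)^kd_k\,s_i^{-k}\,b_k(\zeta)\big|_{\ep=0}\,F_0(q^k\zeta)=0\,.
\]
By (a), $\sum_{k=1}^N(-1)^kd_ks_i^{-k}=0$ for $i=1,\dots,N$, so all $d_k$ vanish. Then $X=0$ by (b). Induction on $n$ gives $\tilde E_k=E_k$.

The functions $b_k$ depend only on $q,t,\np$. So we may take for $\tilde E_k$ the eigenvalues for $M=1$ and $\la=0$, with $\np=\ep^M$ substituted.
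\end{proof}

\subsection{Auxiliary lemmas}

The following lemmas hold for all $0<q,t<1$. They are proved in Appendix B.

\begin{lemma}\label{lemF}
The operators $\mD_k$ preserve $\mS$. This space has a topological basis of joint eigenvectors $\Psi_\la\in\mS\cap\mB_\la$, indexed by dominant $\la$, in which $|\la\rangle$ has coefficient $1$. The eigenvalues $E_{k,\la}\in\mC[[\ep]]$ have constant terms (\ref{E0}), and their coefficients are continuous in $t$.
\end{lemma}

\begin{lemma}\label{lemH}
{\rm(a)} Let $M$ be arbitrary and $\ep=0$. An entire state with joint eigenvalues (\ref{E0}) is a multiple of $\Psi_\la|_{\ep=0}$.

{\rm(b)} Let $M\le2$. The series $E_{k,\la}$ are Taylor series of real-analytic functions on $[0,t^{1/M})$. For each $\ep$ in this interval, $\fH$ is an orthogonal sum of lines $\ell_\la(\ep)$. These lines depend analytically on $\ep$, and the Taylor expansion of $\ell_\la$ at $\ep=0$ is the line spanned by $\Psi_\la$.
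\end{lemma}

\begin{lemma}\label{lemC}
Let $M$ be arbitrary. Suppose that the series $E_{1,\la},\dots,E_{N,\la}$ define holomorphic functions on a connected open subset $U\ni0$ of the disc $|\ep|<t^{1/M}$. Then $\Psi_\la$ converges near $\mR^N$ for small $\ep$, and $\mC\Psi_\la$ extends to a holomorphic family of lines over $U$. These lines consist of states with joint eigenvalues $E_{k,\la}(\ep)$, which are meromorphic on $\mC^N$ and holomorphic where $|x_i/x_j|>|\np|/t$ for all $i\neq j$.
\end{lemma}

\subsection{Proof of the Theorem}

\begin{proof}
First let $t$ be transcendental over $\mathbb Q(q)$. The denominators $\sum_is_i(q^{n_i-\la_i}-1)$ in the recursion for $\Phi$ do not vanish at $s_i=t^{N-i}q^{\la_i}$. At this point (\ref{twist}) is the usual action of the shifts. By uniqueness, $\Phi$ specializes to the series $\Psi_\la$ of Lemma \ref{lemF}. Proposition \ref{prAs} now shows that $E_{k,\la}$ is a series in $\np$ whose coefficients, as functions of $q,t$, do not depend on $M$. By continuity this holds for all $t$.

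Lemma \ref{lemH}(b) with $M=1$ shows that this series defines a real-analytic function $E_{k,\la}(q,t,\np)$ of $\np\in[0,t)$. Hence, for any $M$, the functions $E_{k,\la}(q,t,\ep^M)$ are holomorphic in a connected neighbourhood of $[0,t^{1/M})$. Lemma \ref{lemC} gives part 1.

Part 2 follows from Lemmas \ref{lemF} and \ref{lemC}, because the joint eigenvalues (\ref{E0}) are distinct for distinct $\la$.

For $M\le2$, the families of lines in Lemmas \ref{lemH}(b) and \ref{lemC} are analytic and have the same Taylor expansion at $\ep=0$. So they coincide, and the $\Psi_\la$ form an orthogonal basis of $\fH$. Map the normalized $\Psi_\la$ for $M=2$ and step $\eta$ to the normalized $\Psi_\la$ for $M=1$ and step $\eta/2$. This map is unitary, and by (\ref{eig}) it intertwines all $\mD_k$.
\end{proof}

\subsection{Examples}

\paragraph{Example. The identity for $N=2$.} On $\mU$ we have
\beq
\theta(V)-\theta(tV)\,\big(L_1R_{21}+R_{12}L_2\big)+t\,\theta(t^2V)\,L_1L_2=0\,.
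\eq

\paragraph{Example. First correction, any $N$ and $M$.} Let $t$ be generic and $s_i=t^{N-i}q^{\la_i}$. Write
\[
\sum_{k=0}^N(-u)^kE_{k,\la}=\mE_0(u)+\np\,\mE_1(u)+O(\np^2)\,,\qquad \mE_0(u)=\prod_i(1-us_i)\,.
\]
No terms $\ep,\dots,\ep^{M-1}$ occur. Expanding (\ref{TQ}) to first order in $\np$ gives
\beq\label{first}
\mE_1(u)=\frac{\mE_0(tu/q)\,\mE_0(u/t)}{\mE_0(u/q)}+\frac{\mE_0(qu/t)\,\mE_0(tu)}{\mE_0(qu)}\qquad\hbox{at }\ u=s_1^{-1},\dots,s_N^{-1}\,.
\eq
Together with $\mE_1(0)=0$, this determines the polynomial $\mE_1$.

\paragraph{Example. $N=M=2$, $\la=(0,0)$.} Here $q=e^{\pi\imath\eta}$ and $\ep=e^{\pi\imath\tau}$. A direct computation with the eight-vertex $R$-matrix gives
\[
\Psi_\la=|0,0\rangle-\frac{(1-t)\,\ep}{t^{1/2}(1-tq)}\Big(|1,-1\rangle+tq\,|{-1},1\rangle\Big)+O(\ep^2)\,,
\]
\[
E_{1,\la}=1+t+\frac{(1-t)^2(1+t)(q-t)}{t(1-tq)}\,\ep^2+\dots\,,
\]
in agreement with (\ref{first}).

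\section{Appendix A: elliptic functions}
\def\theequation{A.\arabic{equation}}

\paragraph{Elliptic functions.} The Kronecker function is
\beq\label{phi}
\phi(\hbar,z)=c_0f(z)=-2\pi\imath\sum_{n\in\mZ}\frac{e^{2\pi\imath nz}}{1-e^{2\pi\imath\hbar}\,\np^n}\,,\qquad c_0=-\frac{2\pi\imath\,(\np;\np)_\infty^2}{\theta(t)}\,,
\eq
where the series converges for $0<\im z<\im\tau$. From $\theta(\np x)=\theta(1/x)=-x^{-1}\theta(x)$ we get
\beq\label{ff}
f(z)\,f(-z-\hbar)=t\,.
\eq
Put $(x;\np,\ka)_\infty=\prod_{a,b\ge0}(1-\np^a\ka^bx)$. The elliptic gamma function is
\beq\label{Gamma}
\Gamma(x)=\frac{(\np\ka/x;\np,\ka)_\infty}{(x;\np,\ka)_\infty}\,,\qquad \Gamma(\ka x)=\theta(x)\Gamma(x)\,.
\eq
In the annulus $|\np|\ka<|x|\le1$ it has no zeros, and its only pole is a simple pole at $x=1$.

\paragraph{$R$-matrix.} Let $Qv_k=e^{2\pi\imath k/M}v_k$, $\Lambda v_k=v_{k-1}$ and $T_\al=Q^{\al_1}\Lambda^{\al_2}$. The coefficients in (\ref{Rform}) are
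\beq\label{ral}
r_\al(z)=\frac{1}{Mc_0}\,e^{2\pi\imath\al_2z/M}\,\phi\Big(\frac{\hbar+\al_1+\al_2\tau}{M},z\Big)\,,
\eq
so that $c_0R$ is the $R$-matrix of \cite{MZ1,MZ}. Insert the series (\ref{phi}) and sum over $\al_1$. This gives $\sum_\al r_\al(z)=f(z/M)$ and, for $0<\im z<\im\tau$,
\beq\label{Four}
R(z)\,v_k\otimes v_l=\frac{\theta(t)}{(\np;\np)_\infty^2}\sum_{m\in\mZ}e^{2\pi\imath mz/M}\,\frac{(t^{1/M}\ep^m)^{[l-k+m]}}{1-t\,\np^m}\ v_{k-m}\otimes v_{l+m}\,.
\eq
Here $[n]\in\{0,\dots,M-1\}$ is the residue of $n$ modulo $M$.

For $\om=a+b\tau$ with $a,b\in\mZ$ and $T=Q^a\Lambda^b$, formula (\ref{ral}) gives
\beq\label{quasi}
r_\al(z+\om)\,T_\al=t^{-b/M}r_\al(z)\,T^{-1}T_\al T\,.
\eq
Combining this with $\sum_\al r_\al(z)=f(z/M)$, we find the eigenvalues of the partially transposed $R$-matrix:
\beq\label{Seig}
\sum_\al r_\al(z)\,T_\al\,T\,T_\al^{-1}=t^{b/M}f\Big(\frac{z+\om}{M}\Big)\,T\,.
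\eq
If $T_\al$ and $T_\al^{-1}$ are interchanged on the left, then $(a,b)$ changes sign in the eigenvalue. By (\ref{ff}) this yields the crossing relation
\beq\label{cross}
\sum_{\al,\be}r_\al(z-M\hbar)\,r_\be(-z)\ T_\al T_\be^{-1}\otimes T_\be T_\al^{-1}=t\,{\rm Id}\,.
\eq
For the operators (\ref{SL}) it means that
\beq\label{Sinv}
S_{ij}(z-M\hbar)^{-1}K=t^{-1}\sum_\al r_\al(-z)\,\big(T_\al^{(i)}\big)^{-1}K\,T_\al^{(j)}\,.
\eq
Finally, the poles of $\bR_{ij}^{\pm1}$ are simple and lie at $x_i/x_j\in t^{\pm1}\np^{\mZ}$.

\section{Appendix B: proof of auxiliary lemmas}
\def\theequation{B.\arabic{equation}}

\subsection*{Proof of Lemma \ref{lemF}}

\begin{proof}
A state with at most simple poles on the divisors $x_i=x_j$ has no poles there. Indeed, at $z_i=z_{i+1}$ the relations $\si_i\Psi=\Psi$ and $\bR(0)=P$ show that the residue equals its own negative. The other hyperplanes $z_i-z_j\in\mZ$ reduce to these by (\ref{state}). This remark also applies to formal series.

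Let $\Psi\in\mS$. For the shortest $w$ with $w(I_k)=I$, the denominators $f$ of $\bR_w$ are factors of $A_I$. So $A_I\mP_I\Psi=A_I\bR_w\pi_wp_{I_k}\Psi$ has only simple poles at $x_i=x_j$. Hence $\mD_k\Psi\in\mS$. The same cancellation shows that
\[
m_\la=\sum_w\si_w\Big(\prod_{i<j}f(z_j-z_i)\,|\la\rangle\Big)
\]
belongs to $\mS$. For dominant $\la$ we have $\xi^{w\la-\la}\in\mO$, so $m_\la\in\mB_\la$. At $\ep=0$ its lexicographically leading term is a positive multiple of $|\la\rangle$.

Let $\mS_0\subset\Pol$ be the space of polynomial states at $\ep=0$, and let $\Psi\in\mS_0$ be homogeneous. Expand the relation $f(z_i-z_{i+1})\Psi=R_{i,i+1}\pi_{(i,i+1)}\Psi$ in $\xi_{i+1}/\xi_i$. It shows that $\Psi$ and $\pi_{(i,i+1)}\Psi$ have the same leading exponent, so this exponent is dominant. Only finitely many dominant vectors of a given degree lie below it. Hence the $m_\la|_{\ep=0}$ form a basis of $\mS_0$, and the $m_\la$ form a topological basis of $\mS$.

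By (\ref{lead}), at $\ep=0$ the $\mD_k$ are triangular in this basis, with diagonal entries (\ref{E0}). These entries determine $\la$, since $t^{N-i}q^{\la_i}$ increases strictly with $i$. Avoiding countably many hyperplanes, choose $c_1,\dots,c_N>0$ so that
\beq\label{Dc}
\mD=c_1\mD_1+\dots+c_N\mD_N
\eq
has distinct diagonal entries. Formal perturbation of these simple eigenvalues gives a topological basis of eigenvectors $\Psi_\la\in\mS$ of $\mD$. They are unique up to scalar series, so they are joint eigenvectors. We normalize them as in the statement. Each order involves finitely many operations, all continuous in $t$ near a given value.

Modulo $\ep^j$, the vector $m_\la$ is a finite combination of the $\Psi_\mu$, in which $\Psi_\la$ has an invertible coefficient. So modulo $\ep^j$ we obtain $\Psi_\la$ by applying a polynomial in $\mD$ and $\ep$ to $m_\la$. As $j$ is arbitrary, $\Psi_\la\in\mB_\la$.
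\end{proof}

\subsection*{Proof of Lemma \ref{lemH}}

\begin{proof}
We treat together the case $M\le2$ with real $\ep$, $|\np|<t$, and the case of any $M$ with $\ep=0$. We work with homogeneous functions of a fixed degree, and $\fH$ denotes the corresponding component.

{\em 1. Unitarity.} For $M=2$, the matrix $R_{12}=R_{21}$ is symmetric, and $\overline{R(z)}=R(-z)$ for real $z$ by (\ref{Four}). So $\bR(z)$ is unitary by (\ref{YB}). For $\ep=0$ and any $M$, declare the standard basis of $\mH$ orthogonal, with
\[
\|v_{k_1}\otimes\dots\otimes v_{k_N}\|^2=\prod_{i<j,\ k_i\ne k_j}t^{[k_i-k_j]/M-1/2}\,.
\]
For $M\le2$ this is the standard form. By (\ref{Four}), $\bR(z)P$ fixes $v_k\otimes v_k$. On the normalized vectors $v_k\otimes v_l$ and $v_l\otimes v_k$ it acts by
\[
\frac1{1-tZ}\begin{pmatrix}(1-t)Z^{1-d/M}&t^{1/2}(1-Z)\\ t^{1/2}(1-Z)&(1-t)Z^{d/M}\end{pmatrix},\qquad Z=e^{2\pi\imath z},\quad d=[k-l]\ne0\,,
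\]
which is unitary for real $z$. In both cases the $\si_w$ are unitary for (\ref{scal}), and $\fH$ is defined.

{\em 2. Quadratic forms.} Let $\Delta=\prod_{i<j}(x_i-x_j)$ and write $\Delta\Psi=\sum a_n|n\rangle$. Let $\mathcal X$ be the space of all such $\Psi$ with finite norm
\[
\|\Psi\|^2_{\mathcal X}=\sum_n|a_n|^2\sum_{k=0}^Nq^{n_1+\dots+n_k}\,,
\]
and let $X_\ep\subset\mathcal X$ be the closed subspace of states. Put $\varpi_k(z)=(\varpi A_{I_k})(z+\eta e_{I_k}/2)$. By (\ref{Gamma}), a pair $i\le k<j$ contributes to $\varpi_k$ the positive factor
\[
\frac{\Gamma(\ka^{1/2}tx_i/x_j)\,\Gamma(\ka^{1/2}tx_j/x_i)}{\Gamma(\ka^{1/2}x_i/x_j)\,\Gamma(\ka^{1/2}x_j/x_i)}\,.
\]
Any other pair contributes $|x_i-x_j|^2$ times a positive function. Therefore the Hermitian forms
\[
\fa_k(\Psi',\Psi)=\binom Nk t^{\binom k2}\int_{[0,1]^N}\big\langle\Psi'(z-\eta e_{I_k}/2),\Psi(z-\eta e_{I_k}/2)\big\rangle\,\varpi_k(z)\,dz
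\]
are equivalent to $\sum|a_n|^2q^{n_1+\dots+n_k}$ and depend analytically on $\ep$. The form $\fa_0$ is the scalar product (\ref{scal}). With $c_k$ from (\ref{Dc}), the form $\fa=\sum c_k\fa_k$ is equivalent to $\|\cdot\|_{\mathcal X}^2$.

For $\Psi'\in X_\ep$ and an entire state $\Psi$ we have
\beq\label{form}
\fa_0(\Psi',\mD_k\Psi)=\binom Nk t^{\binom k2}\int\langle\Psi',p_{I_k}\Psi\rangle\,\varpi A_{I_k}\,dz=\fa_k(\Psi',\Psi)\,.
\eq
The first equality follows from the unitarity of $\si_w$. The second holds for all $\Psi'\in\mathcal X$. To see this, take $\Delta\Psi'\in\Pol$, shift the contour by $\eta e_{I_k}/2$, and extend by continuity. No pole is crossed, by the properties of (\ref{Gamma}). The same argument proves (\ref{form}) for formal series of states $\Psi'\in\mathcal X[[\ep]]$ and $\Psi\in\mS$, when $M\le2$.

The embedding $X_\ep\subset\fH$ is compact. Indeed, $\pi_w(\Delta\Psi)=\pm\bR_w^{-1}\Delta\Psi$, and $\bR_w^{-1}$ is holomorphic near $\mR^N$. Hence for small $\varrho>0$
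\[
\sum_n|a_n|^2\max_Iq^{\,\varrho\, n\cdot e_I}\le C\,\|\Psi\|^2_{\mathcal X}\,,\qquad \Psi\in X_\ep\,.
\]
The weight on the left tends to infinity with $n$, since $|n|$ is fixed.

{\em 3. Dependence of the spaces on $\ep$.} Fix $\ep_0\in[0,t^{1/M})$ and put $\np_0=\ep_0^M$. For a large integer $L$ let
\[
B_\ep=\prod_{i<j}\ \prod_{n=0}^L\big(1-t\,\np^nx_i/x_j\big)\big(1-t^{-1}\np_0^{n+1}x_i/x_j\big)\,.
\]
The function $B_{\ep_0}$ has no zeros with $|x_1|\le\dots\le|x_N|$, so its permutations have no common zero in $(\mC^*)^N$. By the Nullstellensatz and symmetrization, $\sum_w\pi_w(aB_{\ep_0})=1$ for some Laurent polynomial $a(x)$ of degree zero. Define
\[
\mG_\ep=\sum_w\si_w(\ep)\,aB_\ep\,\si_w(\ep_0)^{-1}=\sum_w\pi_w(aB_\ep)\,\bR_w(\ep)\bR_w(\ep_0)^{-1}\,.
\]
This is a matrix function with $\mG_{\ep_0}=1$ and $\si_w(\ep)\mG_\ep=\mG_\ep\si_w(\ep_0)$. It is holomorphic near the set where $\ka^{1/2}\le|x_i/x_j|\le1$ for all $i<j$, because $\pi_w(B_\ep)$ cancels the poles there. So for $\ep$ near $\ep_0$ it is an analytic family of invertible operators, both on $\mathcal X$ and on $\Delta^{-1}L^2$. It maps $X_{\ep_0}$ onto $X_\ep$ and $\fH(\ep_0)$ onto $\fH(\ep)$.

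{\em 4. The case $\ep=0$.} Take $\ep_0=0$. The operator $\sum_w\si_waB_0$ is a bounded projection of $\Delta^{-1}L^2$ onto $\fH$. It maps $\Delta^{-1}\Pol$ into $\mS_0$, by the remark on simple poles in the previous proof. Hence the vectors $\Psi_\la|_{\ep=0}$ span a dense subspace of $\fH$. By (\ref{form}), entire states with different real joint eigenvalues are orthogonal. So these vectors form an orthogonal basis, and part (a) follows. Also, by step 3 the density of $X_\ep$ in $\fH(\ep)$ is a locally constant property of $\ep$, so it holds on the whole interval.

{\em 5. Continuation.} Let $M\le2$. By the steps above, the problem $\fa(\cdot,\Psi)=E\,\fa_0(\cdot,\Psi)$ on $X_\ep$ has positive discrete spectrum and a complete orthogonal system of eigenvectors in $\fH$. At $\ep=0$ this spectrum is simple.

We use Rellich's theorem \cite[Ch.~VII, \S3]{Kato}: for a real-analytic family of compact self-adjoint operators, the eigenvalues near a nonzero eigenvalue, and corresponding orthonormal eigenvectors, can locally be chosen real-analytic. Pull back $\fa$ and $\fa_0$ to $X_{\ep_0}$ by $\mG_\ep$, represent them by operators $\mathsf A$ and $\mathsf B$, and apply the theorem to $\mathsf A^{-1/2}\mathsf B\mathsf A^{-1/2}$.

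The $\ep$-derivatives of the pulled back forms satisfy $|\dot\fa|\le C\fa$ and $|\dot\fa_0|\le C\fa_0$ locally uniformly. Along an analytic branch we have $\dot E=(\dot\fa-E\dot\fa_0)/\fa_0$, evaluated on the eigenvector, so $|\dot E|\le2CE$. Thus no branch tends to $0$ or $\infty$ within a compact subinterval, and every branch continues along the whole of $[0,t^{1/M})$. Its generic multiplicity is constant, and it equals one near $\ep=0$. This gives analytic lines $\ell_\la(\ep)$ whose orthogonal sum is $\fH$.

By the formal version of (\ref{form}), $\mG_\ep^{-1}\Psi_\la$ is a formal eigenvector of the pulled back problem at $\ep_0=0$. Since the eigenvalue is simple, $\Psi_\la$ spans the Taylor expansion of $\ell_\la$. The ratio $\fa_k/\fa_0$ on $\ell_\la(\ep)$ is real-analytic, and by (\ref{form}) its Taylor series is $E_{k,\la}$.
\end{proof}

\subsection*{Proof of Lemma \ref{lemC}}

\begin{proof}
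Let $\be(z)$ be the orthogonal projection of $\im z/\im\eta$ to the hyperplane of vectors with zero sum, and let $\mT_r=\{z:\|\be(z)\|<r\}$. Put
\[
\Theta=\prod_{i\ne j}\ \prod_{a=-1}^{1}\ \prod_{b=0}^{2}\big(t^a\ka^b\,\np\,x_j/x_i;\np,\ka\big)_\infty^6\,.
\]
This function has no zeros where all $|x_i/x_j|>|\np|/t$. Fix a large $r$. Let $\Sol(\ep)$ be the space of holomorphic functions $\psi$ on $\mT_r$ such that $\Psi=\psi/\Theta$ is a state of degree $|\la|$ with $\mD_k\Psi=E_{k,\la}(\ep)\Psi$ for all $k$.

{\em 1. Meromorphic continuation in $z$.} The eigenvalue equation at the point $z+\eta e_I$ can be written as
\beq\label{cont}
\Psi(z)=C_0(z)\,\Psi(z+\eta e_I)+\sum_{J\ne I,\ |J|=|I|}C_J(z)\,\Psi(z+\eta e_I-\eta e_J)\,.
\eq
Order the coordinates of $\be=\be(z)$. Let $g\ge N^{-3/2}\|\be\|$ be the largest gap between neighbouring coordinates, and let $I$ consist of the indices below this gap. Then $\be\cdot(e_I-e_J)\le-g$ and $\be\cdot e_I\le-g/2$. So every argument $z'$ on the right of (\ref{cont}) satisfies $\|\be(z')\|^2\le\|\be\|^2-g+N$. If $r$ is large, this gives $\|\be(z')\|\le\|\be\|-\varrho$ whenever $\|\be\|\ge r$, with a fixed $\varrho>0$.

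For each $I$, the right side of (\ref{cont}) is meromorphic on a convex tube containing $\mR^N$, and it agrees with $\Psi$ near $\mR^N$. These tubes, together with $\mT_r$, cover $\mT_{r+\varrho}$. Iterating, we extend $\Psi$ meromorphically to $\mC^N$, with poles only on divisors $x_i/x_j={\rm const}$.

{\em 2. Every $\psi\in\Sol(\ep)$ is entire.} Fix $i\ne j$. For $0<|u|\le1$, let $o(u)\ge0$ be the order of the pole of $\Psi$ along $x_i/x_j=u$, and let $o_\Theta(u)$ be the order of the zero of $\Theta$ there. We take $r$ so large that the divisors with $t\ka^2\le|u|\le1$ meet $\mT_r$. For these, $o(u)\le o_\Theta(u)$.

Let $|u|<t\ka^2$ and use (\ref{cont}) with $I=\{i\}$. Each coefficient contains at most six factors $f^{\pm1}$ or $\bR^{\pm1}$ depending on $z_i-z_j$, each with at most a simple pole. Hence
\[
o(u)\le\max\big(o(u/\ka),o(u/\ka^2)\big)+6\chi(u)\,.
\]
Here $\chi(u)=1$ if $u=t^a\ka^b\np^c$ with integers $|a|\le1$, $0\le b\le2$, $c\ge1$, and $\chi(u)=0$ otherwise. On the other hand, $o_\Theta(u)\ge o_\Theta(u/\ka)+6\chi(u)$ and $o_\Theta(u/\ka)\ge o_\Theta(u/\ka^2)$. Induction gives $o\le o_\Theta$.

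{\em 3. Reduction to finitely many unknowns.} Let $\mathcal Y$ be the Banach space of holomorphic functions on $\mT_r$ of degree $|\la|$ which satisfy the first condition in (\ref{state}) and are bounded on the slice $\sum\im z_i=0$. By step 2, $\Sol(\ep)\subset\mathcal Y$.

Fix $\ep_1\in U$. Choose finitely many points $\be^{(l)}$ with $r<\|\be^{(l)}\|<r+\varrho$, whose convex hull contains the closed ball of radius $r$ in its interior. Each of them defines a torus in the slice. Choose the points generically, so that the coefficients of (\ref{cont}), rewritten for $\psi=\Theta\Psi$, are regular on these tori for $\ep$ near $\ep_1$.

For $n\in\mZ^N$ with $|n|=|\la|$, take the torus on which $|\xi^n|$ is largest. For $\psi\in\mathcal Y$, let $a_n(\ep,\psi)$ be the coefficient of $|n\rangle$ in the Fourier expansion, on this torus, of the right side of the rewritten formula (\ref{cont}). Put
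\[
\mathcal C(\ep)\psi=\sum_na_n(\ep,\psi)\,|n\rangle\,.
\]
By the choice of the convex hull, the norms of these rank one operators on $\mathcal Y$ decay exponentially in $n$, uniformly for $\ep$ near $\ep_1$. Every $\psi\in\Sol(\ep)$ is entire, so it satisfies $\psi=\mathcal C(\ep)\psi$.

Remove finitely many terms from the series so that the remainder $\mathcal C'(\ep)$ has norm less than $1/2$. Let $\mathcal Y_0$ be the span of the removed vectors $|n\rangle$. Then
\[
\Sol(\ep)\subset(1-\mathcal C'(\ep))^{-1}\mathcal Y_0\,.
\]
Inside this space, $\Sol(\ep)$ is cut out by the exchange relations and the eigenvalue equations near one generic real point. So, near $\ep_1$, it is the solution space of a linear system with finitely many unknowns and coefficients holomorphic in $\ep$. In particular, its generic dimension is constant on the connected set $U$.

{\em 4. The generic dimension is one.} Take $\ep_1=0$. By Lemma \ref{lemH}(a) and step 2, $\dim\Sol(0)\le1$. The formal series $\Theta\Psi_\la$ has coefficients in $\Pol$ and satisfies all the equations above, including $\psi=\mathcal C(\ep)\psi$. So the linear system has a nonzero formal solution, and all its maximal minors vanish identically. Hence the generic dimension equals one.

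Since $U$ is one-dimensional, the generic solution lines extend to a holomorphic family of lines over all of $U$. By continuity these lines lie in $\Sol(\ep)$. The formal solution $\Theta\Psi_\la$ is proportional to the Taylor series of a generator of this family at $\ep=0$. Dividing the generator by $\Theta$ and normalizing its coefficient of $|\la\rangle$, we obtain a convergent series equal to $\Psi_\la$.
\end{proof}

\end{document}
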